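\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\mpl}{\mathrm{mpl}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Set theoretic solutions of YBE and undecidability]{Set theoretic solutions of the Yang-Baxter equation, graphs and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

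\begin{abstract}
We show that no algorithm can decide whether a finite labelled graph, or a finite list of relations $r(x,y)=(u,v)$, occurs in a finite set-theoretic solution of the Yang-Baxter equation, and we locate the boundary exactly. For square-free solutions of multipermutation level at most $m$ the problem is solvable in polynomial time if $m\le 2$, decidable but not in polynomial space if $m=3$, and undecidable if $m\ge 4$. For involutive solutions which need not be square-free it is decidable exactly when $m\le 2$. We also describe the square-free solutions of level 3 and construct one of level 4 which is not a strong twisted union.
\end{abstract}
\maketitle

\section{Introduction}

Since Drinfeld \cite{Dri} proposed the study of the Yang-Baxter equation for maps of sets, a central problem has been to describe its finite solutions. Gateva-Ivanova and Majid \cite{GM} approach this problem through labelled graphs. They start from a few relations, deduce others from the braid relation, and try to arrive at a solution. They organise the square-free solutions by multipermutation level, treating level 2 in full and making a start on level 3. Here we determine how far such a programme can be carried by an algorithm. Our notation follows \cite{GM}.

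\begin{definition}
A \emph{braided set} is a nonempty set $X$ with a map $r:X^2\to X^2$, not necessarily bijective, such that $r^{12}r^{23}r^{12}=r^{23}r^{12}r^{23}$ on $X^3$. We write $r(x,y)=({}^xy,x^y)$, $\Lcal_x(y)={}^xy$ and $\Rcal_y(x)=x^y$. The first component of the braid relation reads
\[
{\bf l1}:\qquad \Lcal_x\Lcal_y=\Lcal_u\Lcal_v\quad\text{whenever } r(x,y)=(u,v).
\]
A \emph{solution} is a braided set for which $r^2=\id$ and all $\Lcal_x$, $\Rcal_x$ are bijective. It is \emph{square-free} if ${}^xx=x$ for all $x$.

For a solution $X$, let $G(X)$ be the group generated by $X$ with relations $xy=uv$ whenever $r(x,y)=(u,v)$. By {\bf l1} it acts on $X$ through the permutation group $\Gcal(X)$ generated by the $\Lcal_x$. The \emph{orbits} of $X$ are those of $\Gcal(X)$.
\end{definition}

\begin{definition}\cite[3.2]{ESS}
In a solution $X$, let $\sim_0$ be equality, and put $x\sim_{k+1}y$ if ${}^xz\sim_k{}^yz$ for all $z\in X$. The quotient $\Ret(X)=X/{\sim_1}$ inherits the structure of a solution, and $\Ret^k(X)=X/{\sim_k}$. The \emph{multipermutation level} $\mpl(X)$, or \emph{level}, is the least $m$ for which $\Ret^m(X)$ has one element.
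\end{definition}

Induction on $k$ shows that the bound $\mpl(X)\le m$ passes to subsolutions, homomorphic images and direct products.

\begin{definition}
A \emph{table} consists of a finite set $V$ of symbols and a set of formal equations $r(x,y)=(u,v)$ with $x,y,u,v\in V$. A \emph{realisation} of it in a braided set $X$ is a map $V\to X$ under which the equations hold. A \emph{completion} is an injective realisation. The \emph{completion problem} for a class of braided sets asks whether a given table has a completion in some member of the class.
\end{definition}

The graph $\Gamma(X,r)$ of \cite{GM} has an arrow $y\xrightarrow{x}u$ whenever ${}^xy=u$. In a solution,
\begin{equation}\label{arrows}
r(x,y)=(u,v)\iff {}^xy=u\ \text{ and }\ {}^uv=x .
\end{equation}
So a table can be drawn as a labelled graph, and a completion embeds this graph in $\Gamma(X,r)$. This is the kind of computation made in \cite[Example 5.9]{GM}.

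\begin{example}
Suppose a table contains $r(a,b)=(b,a)$ and prescribes ${}^ax=x$, ${}^bx=y$, ${}^ay=z$. Then {\bf l1} gives $z={}^a({}^bx)={}^b({}^ax)=y$ in every realisation, so the table has no completion.
\end{example}

Our main results are the following.

\begin{theorem}\label{main}
There is no algorithm which halts on every table, accepts each table having a completion in a finite square-free solution of level at most $4$, and rejects each table having no completion in any braided set.

Hence the completion problem is undecidable for every class of braided sets containing the finite square-free solutions of level at most $4$. In particular it is undecidable for finite solutions, for finite square-free solutions and for finite multipermutation solutions.
\end{theorem}

\begin{theorem}\label{levels}
\begin{enumerate}
\item The completion problem for finite square-free solutions of level at most $m$ is solvable in polynomial time if $m\le2$, decidable but not in polynomial space if $m=3$, and undecidable if $m\ge4$.
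\item The completion problem for finite solutions of level at most $m$ is decidable if and only if $m\le2$.
\end{enumerate}
Both statements remain true if the word ``finite'' is omitted.
\end{theorem}

Level 4 is also where decomposition into strong twisted unions breaks down. Theorem~\ref{stutheorem} shows that the decomposition expected in \cite[Remark 4.13]{GM}, which exists up to level 3, can fail at level 4.

Solutions of level 2 are well understood, see \cite[Theorem 5.24]{GM} and \cite{JPZ}, and the square-free ones of level 3 are characterised in \cite[Section 5]{GC} by conditions on the left action. Bachiller, Ced\'o and Jespers \cite{BCJ} reduce the construction of all solutions to that of braces and their subgroups. The solutions of order at most 10 have been listed by constraint programming \cite{AMV}, and it is known that a finite square-free solution need not have finite level \cite{Ven}. Theorem~\ref{main} does not rule out parametrisations or lists of this kind. It says that none of them can tell us effectively which finite configurations occur.

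We know of no earlier undecidability theorem for the completion of involutive solutions. Without involutivity every group gives a braided set by conjugation, and the word problem for quandles is undecidable \cite{BM}. By contrast, the group $\Gcal(X)$ of a finite solution is always solvable \cite{ESS}. The closest results are therefore those on finite groups, due to Slobodskoi \cite{Slo} and, in derived length 3, to Kharlampovich, Myasnikov and Sapir \cite{KMS}. Our coding of counter machines in a module is a variant of the one in \cite{Kha,KMS}. We combine it with a commutation argument of Baumslag \cite{Bau} and with Mihailova's use of two commuting copies of a group \cite{Mih}. All three arguments are given in full in the form we need.

From the theory of solutions we use the following facts, where $\Z^{(X)}$ is the free abelian group on $X$.

\begin{fact}\label{facts}
\begin{enumerate}
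\item \cite{ESS,Rump} In a solution $x^y=\Lcal_{{}^xy}^{-1}(x)$. Conversely, permutations $\Lcal_x$ of a finite set $X$ define a solution by this formula if and only if
\begin{equation}\label{cyc}
\Lcal_x\Lcal_{\Lcal_x^{-1}(y)}=\Lcal_y\Lcal_{\Lcal_y^{-1}(x)}\quad\text{for all }x,y\in X.
\end{equation}
\item \cite{ESS,LYZ} For every solution, $x\mapsto(x,\Lcal_x)$ extends to a homomorphism $G(X)\to\Z^{(X)}\rtimes\Gcal(X)$ whose first component is a bijection onto $\Z^{(X)}$.
\item \cite[Corollary 1.14]{GM} A square-free solution satisfies {\bf lri}, that is, $x^y=\Lcal_y^{-1}(x)$.
\end{enumerate}
\end{fact}

\begin{remark}\label{kernel}
The kernel of $\Gcal(X)\to\Gcal(\Ret X)$ is abelian. Indeed, $[x]\mapsto\Lcal_x$ defines a surjection $G(\Ret X)\to\Gcal(X)$. The kernel in question is the image of the kernel of $G(\Ret X)\to\Gcal(\Ret X)$, and the latter is abelian by Fact~\ref{facts}(2).
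\end{remark}

\section{Constructions of solutions, marked tables}

We need three constructions of finite solutions. They are elementary and of familiar types; the third is the one underlying \cite{BCJ}.

\begin{lemma}\label{layers}
Let a finite group act on a finite nonempty set $Z$. Let $A_1,\dots,A_n$ be abelian subgroups such that $A_i$ normalises $A_j$ for $i<j$. Form the disjoint union
\[
X=A_1\sqcup\dots\sqcup A_n\sqcup Z
\]
and call its parts the \emph{layers}, numbered $1,\dots,n+1$. For $x\in A_i$ let $\Lcal_x$ act trivially on $A_j$ for $j\le i$, by conjugation on $A_j$ for $j>i$, and on $Z$ by the given action. For $x\in Z$ let $\Lcal_x=\id$.

Then $X$ is a square-free solution with $\mpl(X)\le n+1$. Moreover, $r(x,y)=({}^xy,x)$ when the layer of $x$ is not later than that of $y$.
\end{lemma}

\begin{proof}
Let $x,y$ lie in layers $i\le j$. Then $\Lcal_x\Lcal_y=\Lcal_{{}^xy}\Lcal_x$: on the layers up to $j$ both $\Lcal_y$ and $\Lcal_{{}^xy}$ are trivial, and on later layers all the maps come from an action of the group. Since $\Lcal_y(x)=x$, this gives \eqref{cyc}. The formula for $r$ and square-freeness are immediate.

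We show by descending induction on $j$ that any $x,y$ in layers $\ge j$ satisfy $x\sim_{n+2-j}y$. This is clear for $j=n+1$. For $j\le n$, both $x$ and $y$ fix each $z$ in a layer $\le j$. If $z$ lies in a later layer, then so do ${}^xz$ and ${}^yz$, and ${}^xz\sim_{n+1-j}{}^yz$ by induction. The case $j=1$ bounds the level.
\end{proof}

\begin{lemma}\label{twist}
Let $\tau$ be an automorphism of a finite solution $X$. Then the permutations $\Lcal_x\tau$ define a solution on $X$ of the same level, which we call the \emph{twist} by $\tau$.
\end{lemma}

\begin{proof}
Since $\tau\Lcal_x\tau^{-1}=\Lcal_{\tau(x)}$, both sides of \eqref{cyc} are multiplied on the right by $\tau^2$. By induction on $k$, the relations $\sim_k$ are unchanged.
\end{proof}

\begin{lemma}\label{cover}
Let $Y$ be a finite solution, let $G(Y)$ act on a finite nonempty set $X$, and let $p:X\to Y$ be equivariant. Define $\Lcal_x$ to be the action of $p(x)$ on $X$. Then $X$ is a solution and $\mpl(X)\le\mpl(Y)+1$.
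\end{lemma}

\begin{proof}
Equation \eqref{cyc} follows from the relations $y\,\Lcal_y^{-1}(y')=y'\,\Lcal_{y'}^{-1}(y)$ of $G(Y)$. We claim that $p(x)\sim_kp(x')$ implies $x\sim_{k+1}x'$. This is clear for $k=0$. For $k\ge1$ we have $p({}^xz)\sim_{k-1}p({}^{x'}z)$ for all $z$, so ${}^xz\sim_k{}^{x'}z$ by induction.
\end{proof}

We shall put conditions such as $\Lcal_{x_1}^{\pm1}\cdots\Lcal_{x_n}^{\pm1}(z)=z'$ into tables. This means that each intermediate point is named by a new symbol, and each arrow ${}^xy=u$ is written as $r(x,y)=(u,v)$ with $v$ a further new symbol.

\begin{definition}
A \emph{marked table} is a table with two distinguished symbols. A realisation is \emph{separating} if it sends them to different elements. The \emph{quotients} of a marked table are the tables obtained by identifying symbols in any way that keeps the two distinguished ones apart.
\end{definition}

\begin{remark}\label{quot}
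A marked table has a separating realisation in $X$ if and only if one of its quotients has a completion in $X$. There are finitely many quotients, and they can be run through in polynomial space.
\end{remark}

\begin{definition}
A \emph{machine} has two counters with values in $\mathbb N$ and a finite set $Q$ of states, among them three distinct states $q_0,q_+,q_-$. Each state $q\ne q_\pm$ carries one instruction, of one of the following types, where $j\in\{1,2\}$.
\begin{itemize}
\item[(I)] Add $1$ to counter $j$ and go to $q'$.
\item[(II)] If counter $j$ is zero go to $q'$; otherwise subtract $1$ from it and go to $q''$.
\end{itemize}
No instruction leads to $q_0$. The machine starts in $q_0$ with both counters zero. It \emph{accepts} if it reaches $q_+$ and \emph{rejects} if it reaches $q_-$.
\end{definition}

Such machines simulate Turing machines \cite{Min}, and there are recursively inseparable pairs of recursively enumerable sets. This gives the following standard fact.

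\begin{fact}\label{minsky}
No algorithm halts on every machine and distinguishes those which accept from those which reject.
\end{fact}

\section{Finite completions at low level}

In this section we prove the positive parts of Theorem~\ref{levels}.

Following \cite{JPZ}, call a solution $Y$ \emph{2-reductive} if $\Lcal_{{}^xy}=\Lcal_y$ for all $x,y$. This holds if $\mpl(Y)\le1$. It also holds if $Y$ is square-free with $\mpl(Y)\le2$, for then $\Lcal_{{}^xy}=\Lcal_{{}^yy}=\Lcal_y$. In a 2-reductive solution $\Lcal_y$ depends only on the orbit of $y$, and $x^y=\Lcal_y^{-1}(x)$. So {\bf l1} shows that $\Gcal(Y)$ is abelian.

\begin{proposition}\label{poly}
For $m\le2$, the completion problem for square-free solutions of level at most $m$, finite or not, is solvable in polynomial time.
\end{proposition}

\begin{proof}
For $m\le1$ we have $r(x,y)=(y,x)$, and the problem is trivial. Let $m=2$. Draw the table as a graph by \eqref{arrows}, let $I$ be its set of connected components, and choose a base vertex in each. Give an arrow the weight $e_j\in\Z^I$ if its label lies in component $j$, and the weight $-e_j$ when it is traversed backwards. Let $A_i\le\Z^I$ be generated by $e_i$ and the weights of the closed walks in component $i$. Each vertex $v$ of that component has a weight $w(v)\in\Z^I/A_i$, that of any walk from the base vertex to $v$.

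In a completion, $\Z^I$ acts with $e_j$ acting as $\Lcal_a$ for any $a$ in component $j$. The subgroup $A_i$ fixes the base vertex of component $i$, and $w(v)$ sends it to $v$. Hence $w$ is injective on each component.

Conversely, suppose that $w$ is injective on each component. Consider the set $\bigsqcup_i\Z^I/(A_i+k\Z^I)$, and let each point of the $j$th part act as translation by $e_j$. This is a finite square-free solution of level at most 2, and for suitable $k$ the map $w$ gives a completion in it.

Spanning trees provide generators of the $A_i$, and membership in a subgroup of $\Z^I$ can be tested in polynomial time \cite{KB}.
\end{proof}

For a 2-reductive solution $Y$ put $A=\Gcal(Y)$, written multiplicatively, and $M=\Z^{(Y)}$. Let $\partial:M\to A$ be the homomorphism with $\partial(y)=\Lcal_y$. It is constant on $A$-orbits, so the pairs $(g,\partial g)$ form a subgroup of $M\rtimes A$. By Fact~\ref{facts}(2) this subgroup is $G(Y)$. We therefore identify $G(Y)$ with $M$ under the operation
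\[
g\circ h=g+\partial(g)h .
\]
It acts on $Y$ through $\partial$. For $y\in Y$ put $N_y=(\Lcal_y-1)M$.

\begin{lemma}\label{sqfree}
Let $y\in Y$ and let $S$ be a subgroup of $G(Y)$. The element $\partial(g)y$ of $G(Y)$ fixes the coset $g\circ S$ for every $g\in G(Y)$ if and only if $y\in S$ and $N_y\subseteq S$.
\end{lemma}

\begin{proof}
Put $\alpha=\partial(g)$ and define $h$ by $g\circ h=(\alpha y)\circ g$. The coset $g\circ S$ is fixed exactly when $h\in S$. Now $g+\alpha h=\alpha y+\Lcal_yg$, so
\[
h=y+(\Lcal_y-1)\alpha^{-1}g .
\]
Every $m\in M$ occurs as $\alpha^{-1}g$, namely for $g=\partial(m)m$. Also $\partial$ is trivial on $N_y$, so $y+n=n\circ y$ for $n\in N_y$. The condition is therefore $N_y\circ y\subseteq S$, which is the assertion.
\end{proof}

This makes the construction of \cite{BCJ} explicit at level 3.

\begin{corollary}\label{level3}
Let $Y$ be a finite square-free solution of level at most $2$. Take finitely many pairs $(y_i,S_i)$, where $y_i\in Y$ and $S_i$ is a subgroup of finite index in $(M,\circ)$ which fixes $y_i$ and contains $y_i$ and $N_{y_i}$. On $X=\bigsqcup_iG(Y)/S_i$ let $\Lcal_{g\circ S_i}$ be left multiplication by $\partial(g)y_i$. Then $X$ is a square-free solution of level at most $3$, and every finite one arises in this way.
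\end{corollary}

\begin{proof}
The first statement follows from Lemmas~\ref{cover} and~\ref{sqfree}. For the second take $Y=\Ret(X)$. Let $S_i$ be the stabilisers in $G(Y)$ of representatives of the orbits of $X$, let $y_i$ be the images of these representatives, and use Lemma~\ref{sqfree}.
\end{proof}

The next lemma is a permutational form of the subgroup separability of metabelian wreath products studied in \cite{Cor,Alp}. We write $A^k$ for the subgroup of $k$th powers. A statement holds \emph{for sufficiently divisible $k$} if it holds for all multiples of some positive integer. We use the classical fact that finitely generated modules over finitely generated commutative rings are residually finite.

\begin{lemma}\label{lerf}
Let a finitely generated abelian group $A$ act on a set $\Omega$, and put
\[
W=\Z^{(\Omega)}\rtimes A,\qquad W_k=(\Z/k)^{(\Omega/A^k)}\rtimes A/A^k .
\]
Let $H\le W$ be finitely generated and $g\in W\setminus H$. Then for sufficiently divisible $k$ the image of $g$ in $W_k$ lies outside the image of $H$.
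\end{lemma}

\begin{proof}
We repeatedly use the following: if $C\le A$ and $\alpha\in A\setminus C$, then $\alpha\notin CA^k$ for sufficiently divisible $k$.

Let $B$ be the image of $H$ in $A$. If the image of $g$ is outside $B$ we are done. Otherwise, after multiplying $g$ by an element of $H$, we may assume $g\in\Z^{(\Omega)}$. Choose a union $\Omega'$ of finitely many $B$-orbits such that $H$ and $g$ lie in $W'=M'\rtimes B$, where $M'=\Z^{(\Omega')}$.

The group $H\cap M'$ is a $\Z[B]$-submodule of the finitely generated module $M'$, and it does not contain $g$. So it lies in a submodule $N$ of finite index with $g\notin N$. Then $K=NH$ is a subgroup of finite index in $W'$ with $K\cap M'=N$. In particular $g\notin K$.

Let $l$ be the exponent of the quotient of $W'$ by the normal core of $K$. The core contains $lM'$ and $B^l$, and hence also $(b-1)M'$ for $b\in B^l$. So $K$ contains the kernel of
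\[
W'\longrightarrow W'_l=(\Z/l)^{(\Omega'/B^l)}\rtimes B/B^l .
\]
For sufficiently divisible $k$ we have:
\begin{enumerate}
\item[(a)] $l$ divides $k$, and $B\cap A^k\subseteq B^l$;
\item[(b)] two points of $\Omega'$ in the same $A^k$-orbit lie in the same $B^l$-orbit.
\end{enumerate}
For (a), apply the opening remark with $C=B^l$ to representatives of the finitely many nontrivial cosets of $B^l$ in $B$. For (b), note that $\Omega'$ has finitely many $B^l$-orbits. Suppose that $B^l\omega$ and $B^l\alpha\omega$ are two different ones, with $\alpha\in A$, and let $A_\omega$ be the stabiliser of $\omega$. Then $\alpha\notin B^lA_\omega$, so $\alpha\notin B^lA_\omega A^k$, and no element of $A^k$ sends a point of the first orbit into the second.

By (a) and (b), the kernel of $W'\to W_k$ lies in that of $W'\to W'_l$, and hence in $K$. If $g$ and some $h\in H$ had the same image in $W_k$, we would get $g\in hK=K$, a contradiction.
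\end{proof}

\begin{theorem}\label{fep}
Let $X$ be a solution of any cardinality. Suppose either that $\mpl(X)\le2$, or that $X$ is square-free and $\mpl(X)\le3$. Then every table with a completion in $X$ has one in a finite solution $\bar X$ with $\mpl(\bar X)\le\mpl(X)$. If $X$ is square-free, $\bar X$ can be taken square-free.
\end{theorem}

\begin{proof}
We may assume $|X|>1$ and regard the symbols as a nonempty subset $V\subseteq X$. Let $X'$ be the smallest subset containing $V$ and stable under $\Lcal_x^{\pm1}$ for all $x\in X'$. Let $p:X'\to Y$ be the projection onto its image in $\Ret(X)$. By hypothesis $\Ret(X)$ is 2-reductive, so $Y$ is a 2-reductive subsolution, of level at most $\mpl(X)-1$. We use the notation $A,M,\partial$ for $Y$.

The group $G(Y)$ acts on $X'$ by $p(x)\mapsto\Lcal_x$, and $p$ is equivariant. By the minimality of $X'$, every orbit meets $V$. So $X'$ and $Y$ have finitely many orbits, and $A$ is finitely generated. Choose representatives $x_i$ of the orbits in $X'$, with stabilisers $S_i\le G(Y)$ and images $y_i=p(x_i)$. Write each $v\in V$ as $v=g_vx_{i(v)}$ with $g_v\in G(Y)$.

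Let $H_i$ be generated by the finitely many elements
\begin{equation}\label{Hi}
g_{v'}^{-1}\circ p(a)\circ g_v\qquad(a,v,v'\in V,\quad {}^av=v',\quad i(v)=i)
\end{equation}
together with $y_i$ and $N_{y_i}$ if $X$ is square-free. Then $H_i\subseteq S_i$, by Lemma~\ref{sqfree} in the square-free case. In particular $H_i$ fixes $y_i$.

For $k\ge1$ the set $Y_k=Y/A^k$ is a finite quotient solution of $Y$. Let $G_k$ be the image of $G(Y)$ in the finite group $(\Z/k)^{(Y_k)}\rtimes A/A^k$, and denote images by bars. The image of $y\in Y$ in $G_k$ depends only on its class in $Y_k$. So $G_k$ is a quotient of $G(Y_k)$, compatibly with the actions on $Y_k$. Put
\[
\bar X=\bigsqcup_iG_k/\bar H_i,\qquad \bar p(\bar g\bar H_i)=\bar g\bar y_i\in Y_k .
\]
By Lemma~\ref{cover}, $\bar X$ is a finite solution of level at most $\mpl(X)$. By Lemma~\ref{sqfree} it is square-free if $X$ is. Since $H_i$ contains the elements \eqref{Hi}, the map $v\mapsto\bar g_v\bar H_{i(v)}$ preserves all arrows ${}^av=v'$ within $V$. It is thus a realisation, by \eqref{arrows}.

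It remains to make this map injective. Let $v\ne v'$ with $i(v)=i(v')=i$, so that $g=g_v^{-1}\circ g_{v'}\notin H_i$. If $X$ is square-free, let $\Omega$ be the set of orbits of $\langle\Lcal_{y_i}\rangle$ on $Y$; otherwise let $\Omega=Y$. The natural homomorphism
\[
G(Y)\longrightarrow W=\Z^{(\Omega)}\rtimes A
\]
has kernel $N_{y_i}$ in the first case and is injective in the second. In both cases the image of $H_i$ is finitely generated and does not contain the image of $g$. The composite $G(Y)\to W\to W_k$ factors through $G_k$. So Lemma~\ref{lerf} gives $\bar g\notin\bar H_i$ for sufficiently divisible $k$. A single $k$ serves all pairs $v,v'$.
\end{proof}

\begin{corollary}\label{decidable}
The completion problem is decidable for solutions of level at most $m$ when $m\le2$, and for square-free solutions of level at most $m$ when $m\le3$. In these cases the answer does not change if only finite solutions are allowed.
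\end{corollary}

\begin{proof}
We use the argument of McKinsey \cite{McK}. Each class is defined by finitely many first-order axioms in the operations ${}^xy$ and $x^y$. Search simultaneously for a completion in a finite member of the class and for a formal proof that no member admits a completion. By the completeness theorem and Theorem~\ref{fep}, exactly one of the searches succeeds.
\end{proof}

\section{Polynomial ideals and solutions of level 3}

We now obtain both lower bounds at level 3 from one construction. For a finite set $\Xi$ let
\[
R=\Z[\xi(i):\xi\in\Xi,\ i\in\Z],
\]
and let $\sigma$ be the automorphism of $R$ with $\sigma\xi(i)=\xi(i+1)$.

\begin{definition}
Given $f_0,f_1,\dots,f_n\in R$, we define a marked table $P(f_0;f_1,\dots,f_n)$. Its basic symbols are $z,t,a,b$, and $\xi^+,\xi^-$ for $\xi\in\Xi$. Form the group words
\[
T=\Lcal_t,\qquad \hat c=\Lcal_cT^{-1}\quad(c=a,b,\xi^\pm),\qquad e=[\hat a,\hat b],
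\]
where $[g,h]=ghg^{-1}h^{-1}$. For a word $g$ put
\[
\xi(i)\cdot g=(h_+gh_+^{-1})(h_-gh_-^{-1})^{-1},\qquad h_\pm=T^i\hat\xi^\pm T^{-i}.
\]
Iterating this for monomials, and taking products and inverses in some fixed order, we obtain a word $f\cdot e$ for each $f\in R$. The table says that $z$ is fixed by
\[
T,\qquad \hat\xi^\pm\ \ (\xi\in\Xi),\qquad [T,e],\qquad f_1\cdot e,\ \dots,\ f_n\cdot e .
\]
The distinguished symbols are $z$ and a symbol for $(f_0\cdot e)(z)$.
\end{definition}

\begin{lemma}\label{ideal}
Let $P=P(f_0;f_1,\dots,f_n)$.
\begin{enumerate}
\item If $f_0$ lies in the ideal generated by all $\sigma^if_j$ with $i\in\Z$ and $j\ge1$, then $P$ has no separating realisation in a solution of level at most $3$.
\item Let $\Lambda$ be a finite commutative ring in which $2$ is a unit, $\tau$ an automorphism of $\Lambda$, and $\phi:R\to\Lambda$ a homomorphism with $\phi\sigma=\tau\phi$. Suppose that each $\phi(\xi(0))$ is a difference of two units, that $\phi(f_j)=0$ for $j\ge1$, and that $\phi(f_0)\ne0$. Then $P$ has a separating realisation in a finite solution of level at most $3$, which is square-free if $\tau=\id$.
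\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a realisation in $X$. Let $K\subseteq K'$ be the kernels of the actions of $\Gcal(X)$ on $\Ret(X)$ and $\Ret^2(X)$. By Remark~\ref{kernel}, $K$ and $K'/K$ are abelian. All $\Lcal_x$ induce the same permutation of $\Ret^2(X)$, so the $\hat c$ and their conjugates lie in $K'$. Hence $e\in K$, and the operators $\xi(i)$ are commuting endomorphisms of $K$. They make $K$ an $R$-module, on which conjugation by $T$ is $\sigma$-semilinear.

The stabiliser $K_0$ of $z$ in $K$ is normalised by $T$ and the $\hat\xi^\pm$. It is therefore a $T$-invariant submodule, and $J=\{f\in R:f\cdot e\in K_0\}$ is an ideal containing $f_1,\dots,f_n$. Since $[T,e]\in K_0$, we have
\[
T(f\cdot e)T^{-1}\equiv\sigma(f)\cdot e\pmod{K_0},
\]
so $\sigma J=J$. Thus $f_0\in J$, which says that $f_0\cdot e$ fixes $z$.

(2) Apply Lemma~\ref{layers} to the affine group $\Lambda\rtimes\Lambda^\times$ acting on $Z=\Lambda$, with $A_1=\Lambda^\times$ and $A_2=\Lambda$. Acting on all three layers, $\tau$ is an automorphism of the resulting solution. Let $X$ be the twist by $\tau$, which has level at most 3.

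Take $t=1$ and $a=2$ in $A_1$, $b=1$ in $A_2$, and $z=0$ in $Z$. Take $\xi^\pm\in A_1$ with $\xi^+-\xi^-=\phi(\xi(0))$. On $Z$, the word $T$ acts as $\tau$, the word $\hat\xi^\pm$ as multiplication by $\xi^\pm$, and $e$ as translation by $1$. Hence $f\cdot e$ acts as translation by $\phi(f)$, and the realisation is separating.
\end{proof}

\begin{theorem}\label{pspace}
The completion problem for finite square-free solutions of level at most $3$ cannot be solved in polynomial space.
\end{theorem}

\begin{proof}
Mayr and Meyer \cite{MM} proved that the uniform word problem for finitely presented commutative monoids is complete for exponential space. In particular it is not solvable in polynomial space. An instance consists of a commutative monoid
\[
C=\langle\Xi\mid u_1=v_1,\dots,u_n=v_n\rangle
\]
and two words $u_0,v_0$. By adding generators we may assume that all these words have length at most 2. Let $f_j=u_j-v_j$, written in the variables $\xi(0)$. The table $P=P(f_0;f_1,\dots,f_n)$ can be written down in polynomial time.

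If $u_0=v_0$ in $C$, then Lemma~\ref{ideal}(1) applies. Otherwise $u_0-v_0$ is nonzero in the monoid ring $\Z[\frac12][C]$. Adjoin a variable $\theta$ and invert $\theta$ and all $\theta+\xi$, $\xi\in\Xi$. These are monic in $\theta$, so they are not zero divisors and $u_0-v_0$ remains nonzero. The resulting ring is finitely generated, so $u_0-v_0$ is nonzero in some finite quotient $\Lambda$. Lemma~\ref{ideal}(2) now applies with $\tau=\id$ and $\phi(\xi(i))=\xi=(\theta+\xi)-\theta$.

So $u_0\ne v_0$ if and only if $P$ has a separating realisation in a finite square-free solution of level at most 3. The theorem follows from Remark~\ref{quot}.
\end{proof}

With a nontrivial twist we can simulate machines. Membership in ideals stable under a shift is known to be undecidable \cite{PSW}. We need finite models as well, so we give a direct argument.

\begin{theorem}\label{undec3}
The completion problem is undecidable both for finite solutions and for arbitrary solutions of level at most $3$.
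\end{theorem}

\begin{proof}
Given a machine, let $\Xi$ consist of $s_q$ for $q\in Q$ and $u_j,d_j,v_j,w_j$ for $j=1,2$. Write $\xi$ for $\xi(0)$ and $\xi'$ for $\xi(1)$. Put $f_0=s_{q_0}$. The list $f_1,\dots,f_n$ begins with
\[
s_{q_0}(s_{q_0}-1),\quad s_{q_0}u_j,\quad s_{q_+},\quad d_ju_j,\quad w_ju_j+d_j-1,\quad v_j(u_j+1)-1 .
\]
For the instruction at $q$, concerning counter $j$, we add $s_q(u'_{3-j}-u_{3-j})$ and, according to its type,
\begin{align*}
\text{(I)}\quad& s_q(s'_{q'}-1),\quad s_q(u_j'-u_j-1);\\
\text{(II)}\quad& s_qd_j(s'_{q'}-1),\quad s_q(1-d_j)(s'_{q''}-1),\quad s_q(u_j'-u_j+1-d_j).
\end{align*}
Let $J$ be the ideal generated by all shifts of $f_1,\dots,f_n$.

Suppose that the machine accepts. We show that $f_0\in J$. If not, then $f_0$ is a nonzero idempotent of $R/J$, so some homomorphism from $R/J$ to a field sends it to $1$. We claim that if the machine is in state $q$ with counters $m_1,m_2$ at time $i$, then $s_q(i)=1$ and $u_j(i)=m_j$ in this field.

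The claim holds for $i=0$. Assume it up to time $i$. If $m_j=0$, then $d_j(i)=1$. If $m_j>0$, then counter $j$ held $m_j-1$ at an earlier time, and the equation $v_j(u_j+1)=1$ at that time shows that $m_j$ is nonzero in the field. So in this case $d_j(i)=0$. The polynomials of the instruction now give the claim at time $i+1$. At the time of acceptance, the claim contradicts $s_{q_+}=0$. Thus $f_0\in J$, and Lemma~\ref{ideal}(1) applies.

Suppose that the machine rejects, at time $N$. Choose a prime $p>N+2$. Let $\Lambda$ be the ring of functions $\Z/(N+1)\to\F_p$, with $(\tau\lambda)(i)=\lambda(i+1)$. Let $\phi(s_q)$ indicate the times in $\{0,\dots,N\}$ at which the state is $q$, and let $\phi(u_j)$ record counter $j$. Give $(d_j,w_j)$ the value $(1,0)$ where $u_j=0$ and $(0,u_j^{-1})$ elsewhere, and put $v_j=(u_j+1)^{-1}$. Extend $\phi$ by $\phi\sigma=\tau\phi$.

Then $f_1,\dots,f_n$ vanish. No condition links time $N$ to time $0$, because $q_-$ carries no instruction. Also $\phi(f_0)\ne0$, and every element of $\Lambda$ is a difference of two units. So Lemma~\ref{ideal}(2) applies.

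By Remark~\ref{quot}, an algorithm for either completion problem would contradict Fact~\ref{minsky}.
\end{proof}

\section{Square-free solutions of level 4}

The tables of the last section force nothing until a bound on the level is assumed. For Theorem~\ref{main} we need deductions which use {\bf l1} alone. We first express the behaviour of a machine as membership in a product of two subgroups.

\begin{proposition}\label{double}
From a machine one can compute a finite presentation of a group $\Pi$, finite generating sets of subgroups $H_1,H_2$, and a generator $w$ of $\Pi$, with the following properties.
\begin{enumerate}
\item If the machine accepts, then $w\in H_1H_2$.
\item If it rejects, then there are finite abelian groups $\bar E,\bar T$ and a homomorphism from $\Pi$ to a semidirect product $F=\bar E\rtimes\bar T$, sending each generator into $\bar E$ or $\bar T$, such that $\bar w\notin\bar H_1\bar H_2$.
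\end{enumerate}
\end{proposition}

\begin{proof}
The generators are $t_j,\tilde t_j$ for $j=1,2,3$, and $e_q$ for $q\in Q$. Write $g*u=gug^{-1}$, and let $a_j(u)$ denote the word $(t_j*u)u^{-1}$. The relations are as follows.
\begin{enumerate}
\item[(R1)] The six elements $t_j,\tilde t_j$ commute with one another.
\item[(R2)] The elements $t_1^{i_1}t_2^{i_2}t_3^{i_3}*e_q$ with $i_1,i_2,i_3\in\{0,1\}$ and $q\in Q$ commute with one another.
\item[(R3)] $\tilde t_j*e_q=e_q\,(t_j*e_q)$ for all $j$ and $q$.
\item[(R4)] $e_{q_+}=1$. For an instruction at $q$ concerning counter $j$, we impose $e_q=a_j(a_3(e_{q'}))$ in type (I) and $a_j(e_q)=a_3(e_{q''})$ in type (II).
\end{enumerate}
For $j=1,2$, let $H_j$ be generated by $t_{3-j}$, $t_3$ and the elements $e_q\,a_3(e_{q'})^{-1}$, one for each instruction of type (II) concerning counter $j$. Put $w=e_{q_0}$.

We first show that the group $E$ generated by all $t_1^{i_1}t_2^{i_2}t_3^{i_3}*e_q$, with arbitrary integer exponents, is abelian. We free the exponents one at a time. Suppose that these elements commute when $i_j\in\Z$ for $j<l$ and $i_j\in\{0,1\}$ for $j\ge l$. Let $D$ be the set of those among them with $i_l=0$, and write $x_i=t_l^i*x$. For $x\in D$ we have $\tilde t_l*x_i=x_ix_{i+1}$, by (R1) and (R3).

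We know that $x_i$ and $y_k$ commute for $x,y\in D$ and $|i-k|\le1$. Assume this for $|i-k|\le n$, where $n\ge1$. Conjugating $[x_0,y_n]=1$ by $\tilde t_l$ shows that $x_0x_1$ commutes with $y_ny_{n+1}$. Now $x_1$ commutes with $y_n$ and $y_{n+1}$, and $x_0$ commutes with $y_n$. Hence $x_0$ commutes with $y_{n+1}$. Conjugating by powers of $t_l$ completes the induction on $n$, and so that on $l$.

Thus $E$ is a module over $\Z[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$. We write it additively, so that $a_j=t_j-1$.

Give the machine a third counter, a clock, which increases by $1$ at every step. A \emph{configuration} is a tuple $\kappa=(q,m_1,m_2,m_3)\in Q\times\mathbb N^3$. To it we attach
\[
[\kappa]=a_1^{m_1}a_2^{m_2}a_3^{m_3}e_q\in E .
\]
Consider a step $\kappa\to\kappa'$. If it adds to or subtracts from counter $j$, then $[\kappa]=[\kappa']$ by (R4). If it finds counter $j$ to be zero, then
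\begin{equation}\label{zero}
[\kappa]-[\kappa']=a_{3-j}^{m_{3-j}}a_3^{m_3}(e_q-a_3e_{q'})\in H_j\cap E .
\end{equation}
If the machine accepts, its last configuration gives $0\in E$. Summing over the run we get $w\in(H_1\cap E)+(H_2\cap E)\subseteq H_1H_2$. This proves (1).

Now suppose that the machine rejects at time $N$, in configuration $\kappa^*$. Let $\tilde E$ be the free $\F_3[a_1,a_2,a_3]$-module on the $e_q$. The monomials $[\kappa]$ form an $\F_3$-basis of $\tilde E$. Define a linear form $\varphi$ on $\tilde E$ by
\[
\varphi[\kappa]=\begin{cases}1&\text{if the run from $\kappa$ reaches $\kappa^*$ in zero or more steps,}\\ 0&\text{otherwise.}\end{cases}
\]
Then $\varphi[\kappa]=\varphi[\kappa']$ for every step $\kappa\to\kappa'$, and $\varphi$ vanishes on configurations in state $q_+$. If $\varphi[\kappa]=1$, the clock shows that the run from $\kappa$ to $\kappa^*$ has at most $N$ steps. Hence all three counters of $\kappa$ are at most $2N$.

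It follows that $\varphi$ factors through the finite module $\bar E$ obtained from $\tilde E$ by imposing (R4), written additively, and $a_j^{2N+1}\tilde E=0$ for $j=1,2,3$. On $\bar E$ the operators $t_j=1+a_j$ and $\tilde t_j=2+a_j$ are invertible. Let $\bar T$ be the abelian group they generate. All the relations (R1)--(R4) hold in $F=\bar E\rtimes\bar T$.

Let $E_j\subseteq\bar E$ be the $\F_3$-span of the differences \eqref{zero}. It lies in $\ker\varphi$ and is invariant under $t_{3-j}$ and $t_3$. So $\bar H_1\subseteq E_1\bar T$ and $\bar H_2\subseteq\bar TE_2$. Consequently
\[
\bar H_1\bar H_2\cap\bar E\subseteq E_1+E_2\subseteq\ker\varphi .
\]
Since $\varphi(\bar w)=1$, this proves (2).
\end{proof}

We turn these data into a table. Let $\Sigma$ consist of the generators of $\Pi$ and their formal inverses; words will now be positive words in $\Sigma$. Let $U_0$ consist of the defining relators and the words $ss^{-1}$ for $s\in\Sigma$. Two words are equal in $\Pi$ exactly when they are connected by insertions and deletions of words of $U_0$. For $j=1,2$, let $U_j$ consist of words for the generators of $H_j$ and their inverses.

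\begin{definition}\label{table4}
The marked table $P$ has basic symbols $z$, $c$, and $s,s^*$ for $s\in\Sigma$. For a word $u=s_1\cdots s_n$ put
\[
\ell_u=\Lcal_{s_1}\cdots\Lcal_{s_n},\qquad \rho_u=\Lcal_{s_n^*}\cdots\Lcal_{s_1^*}.
\]
The equations are as follows.
\begin{enumerate}
\item[(P1)] $r(s_1,s_2^*)=(s_2^*,s_1)$ for all $s_1,s_2\in\Sigma$.
\item[(P2)] ${}^sz={}^{s^*}z$ for $s\in\Sigma$, $\ \ell_u(z)=z$ for $u\in U_0$, and ${}^cz=z$.
\item[(P3)] Let $\Lcal_{y_1}\cdots\Lcal_{y_n}$ be any of the products $\ell_u$ with $u\in U_1$, or $\rho_u$ with $u\in U_2$. Take new symbols $c_1,\dots,c_{n-1}$, put $c_0=c_n=c$, and require
\[
r(y_i,c_i)=(c_{i-1},y_i)\qquad(1\le i\le n).
\]
\end{enumerate}
The distinguished symbols stand for ${}^wz$ and ${}^c({}^wz)$.
\end{definition}

No inverse of any $\Lcal_x$ occurs here, so the table has its intended meaning in every braided set.

\begin{lemma}\label{forced}
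If the machine accepts, then $P$ has no separating realisation in any braided set.
\end{lemma}

\begin{proof}
Take a realisation. By (P1) and {\bf l1}, each $\ell_u$ commutes with each $\rho_v$. Induction on the length of $u$ gives $\ell_u(z)=\rho_u(z)$, since
\[
\ell_{us}(z)=\ell_u\Lcal_{s^*}(z)=\Lcal_{s^*}\ell_u(z)=\Lcal_{s^*}\rho_u(z)=\rho_{us}(z).
\]
For $v\in U_0$ and any words $u,u'$ we get
\[
\ell_{uvu'}(z)=\ell_u\ell_v\rho_{u'}(z)=\ell_u\rho_{u'}\ell_v(z)=\ell_u\rho_{u'}(z)=\ell_{uu'}(z).
\]
So $\ell_u(z)$ depends only on the value of $u$ in $\Pi$.

By Proposition~\ref{double}(1), $w=u_1u_2$ in $\Pi$, where $u_j$ is a product of words from $U_j$. Hence ${}^wz=\ell_{u_1}\rho_{u_2}(z)$. By (P3) and {\bf l1} we have $\Lcal_{y_i}\Lcal_{c_i}=\Lcal_{c_{i-1}}\Lcal_{y_i}$, so $\Lcal_c$ commutes with $\ell_{u_1}$ and with $\rho_{u_2}$. As $\Lcal_c$ fixes $z$, it also fixes ${}^wz$.
\end{proof}

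\begin{lemma}\label{model}
If the machine rejects, then $P$ has a separating realisation in a finite square-free solution of level at most $4$.
\end{lemma}

\begin{proof}
Take $F=\bar E\rtimes\bar T$ from Proposition~\ref{double}(2). Let $A_3$ be the group of all functions $F\to\F_2$. The wreath product $A_3\rtimes(F\times F)$ acts on $Z=F\times\F_2$ by
\[
(g,h)(\gamma,i)=(g\gamma h^{-1},i),\qquad f(\gamma,i)=(\gamma,i+f(\gamma))\quad(f\in A_3).
\]
Lemma~\ref{layers}, applied with $A_1=\bar T\times\bar T$, $A_2=\bar E\times\bar E$ and $A_3$, gives a finite square-free solution of level at most 4.

Realise $s$ by $(\bar s,1)$ and $s^*$ by $(1,\bar s^{-1})$. We place them in $A_1$ if $s$ is one of $t_j^{\pm1},\tilde t_j^{\pm1}$, and in $A_2$ if $s=e_q^{\pm1}$. Realise $z$ by $(1,0)\in Z$, and $c$ by the function in $A_3$ which is $0$ on $\bar H_1\bar H_2$ and $1$ elsewhere.

The elements $s_1$ and $s_2^*$ commute in $F\times F$, which gives (P1). On $Z$, the maps $\ell_u$ and $\rho_u$ multiply the first coordinate by $\bar u$ on the left and on the right respectively. Together with $1\in\bar H_1\bar H_2$, this gives (P2).

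For (P3), put $c_n=c$ and $c_{i-1}={}^{y_i}c_i\in A_3$. Then $r(y_i,c_i)=(c_{i-1},y_i)$ by Lemma~\ref{layers}. Moreover $c_0=c$, because $\bar H_1\bar H_2$ is invariant under left multiplication by $\bar H_1$ and right multiplication by $\bar H_2$.

Finally ${}^wz=(\bar w,0)$, whereas ${}^c({}^wz)=(\bar w,1)$ because $\bar w\notin\bar H_1\bar H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that such an algorithm exists. Given a machine, apply it to all quotients of the table $P$ of Definition~\ref{table4}. If the machine accepts, the algorithm rejects every quotient, by Lemma~\ref{forced} and Remark~\ref{quot}. If the machine rejects, the algorithm accepts some quotient, by Lemma~\ref{model}. This contradicts Fact~\ref{minsky}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levels}]
The positive statements are Proposition~\ref{poly} and Corollary~\ref{decidable}. The lower bound for square-free solutions of level at most 3 is Theorem~\ref{pspace}; by Theorem~\ref{fep} it also holds when infinite solutions are allowed. Undecidability for general solutions of level at most 3 is Theorem~\ref{undec3}. All cases with $m\ge4$ follow from Theorem~\ref{main}.
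\end{proof}

\begin{corollary}
\begin{enumerate}
\item Among tables with a completion in a finite square-free solution of level at most $4$, the least order of a braided set admitting a completion is not bounded by any computable function of the number of symbols.
\item There is a table which has a completion in an infinite square-free solution of level $4$, but none in any finite braided set.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Otherwise an exhaustive search up to the bound would contradict Theorem~\ref{main}.

(2) Suppose that every table with a square-free completion of level at most 4 had a completion in a finite braided set. Given a table, search simultaneously for a finite completion and for a formal proof that there is no square-free completion of level at most 4. One of the searches succeeds. Accept if the former succeeds first, and reject otherwise. This algorithm contradicts Theorem~\ref{main}. So some table has a square-free completion of level at most 4 and no finite completion. By Theorem~\ref{fep} the level is exactly 4.
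\end{proof}

\section{Strong twisted unions at level 4}

Let $U,U'$ be disjoint subsolutions of a finite square-free solution, whose union is also a subsolution. By {\bf lri}, the condition \cite[Definition 4.3]{GM} for $U\cup U'$ to be a \emph{strong twisted union} $U\natural U'$ takes the form
\[
{\bf stu}:\qquad {}^{({}^y\alpha)}x={}^\alpha x\quad\text{for all }x,y\in U,\ \alpha\in U',
\]
together with the same condition with $U$ and $U'$ exchanged. We say that $X$ is a strong twisted union of $U_1,\dots,U_s$ if these subsolutions partition $X$ and any two of them form a strong twisted union. In that case each $U_i$ is a union of orbits, because for $x\in U_j$ the map $\Lcal_x$ preserves both $U_j$ and $U_i\cup U_j$.

\begin{remark}
In Lemma~\ref{layers} later layers act trivially on earlier ones, so {\bf stu} holds between each layer and the union of the later ones. The solutions of Lemma~\ref{model} thus have the form $A_1\natural(A_2\natural(A_3\natural Z))$. The completion problem is therefore undecidable already for iterated strong twisted unions of four trivial solutions.
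\end{remark}

A finite square-free solution of level at most 3 is a strong twisted union of its orbits \cite[Theorem 5.24 and Proposition 5.27]{GM}. Ced\'o, Jespers and Okni\'nski \cite{CJO} showed that at level 3 a decomposition into two parts may not exist. The expectation of \cite[Remark 4.13]{GM} allows any number of parts. We show that it fails at level 4.

\begin{example}\label{thirteen}
Let $D=\F_2^2$. Define permutations of $D$ by
\[
t(i,j)=(i+1,j),\qquad f_k(i,j)=(i,\,j+i+k)\quad(k\in\F_2).
\]
Then $tf_kt^{-1}=f_{k+1}$ and $f_0f_1=f_1f_0$. Let
\[
X=\{o\}\sqcup C\sqcup D,\qquad C=D\times\F_2,
\]
a set of 13 elements. Extend $t,f_0,f_1$ to $X$ by fixing $o$ and acting on the first factor of $C$. Put
\[
\Lcal_o=t,\qquad \Lcal_{(i,j,k)}=f_i,
\]
and for $d\in D$ let $\Lcal_d$ be the transposition of $(d,0)$ and $(d,1)$.

We check \eqref{cyc}. For $x=o$ and $y\in C$ it reads $tf_{i+1}=f_it$. For $x,y\in C$ it says that the $f_i$ commute, and for $x,y\in D$ that the $\Lcal_d$ commute. For $x\notin D$ and $y=d\in D$ it follows from $\Lcal_x\Lcal_d\Lcal_x^{-1}=\Lcal_{{}^xd}$ and $\Lcal_{{}^dx}=\Lcal_x$. So $X$ is a solution, and it is square-free.

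Points of $C$ with the same coordinate $i$ are $\sim_1$-equivalent. It follows in turn that all points of $D$ are $\sim_2$-equivalent, that all points of $C\cup D$ are $\sim_3$-equivalent, and that $\mpl(X)\le4$. The orbits are $\{o\}$, $C$ and $D$, and $X$ is generated by $o$, $x=(0,0,0)$ and $\alpha=(0,0)$. For $y=(1,0,0)$ we have ${}^y\alpha=(0,1)$, so
\begin{equation}\label{fail}
{}^{({}^y\alpha)}x=x\ne{}^\alpha x .
\end{equation}
\end{example}

\begin{theorem}\label{stutheorem}
There is a finite square-free solution of level $4$ which is not a strong twisted union of two or more subsolutions.
\end{theorem}

\begin{proof}
In the notation of Example~\ref{thirteen}, let $\tilde X$ be the subsolution of $X\times X$ generated by
\[
u_0=(o,x),\qquad u_1=(\alpha,o),\qquad u_2=(x,\alpha).
\]
It is square-free of level at most 4, and it is the union of the orbits $O_0,O_1,O_2$ of these three elements. The image of each projection $\tilde X\to X$ contains the generators of $X$. So both projections are onto, and they map orbits onto orbits.

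The first projection maps $O_2$ onto $C$ and $O_1$ onto $D$. Lifting \eqref{fail}, we see that {\bf stu} fails for $O_2$ and $O_1$. The second projection maps $O_0$ onto $C$ and $O_2$ onto $D$, so {\bf stu} also fails for $O_0$ and $O_2$. In any presentation of $\tilde X$ as a strong twisted union, all three orbits must therefore lie in the same part. In particular $\tilde X$ is not the strong twisted union of its three orbits, so its level is exactly 4.
\end{proof}

\end{document}
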